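# Superfluidity of the Strongly Interacting 1D Bose-Hubbard Model in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the 1D Bose-Hubbard model is superfluid at every non-integer filling once $U/t$ exceeds a filling-dependent threshold. On a ring of length $L$, a phase twist $\Phi$ costs an energy asymptotic to $\Upsilon_0\Phi^2/2L$, with $\Upsilon_0>0$. The compressibility is finite, and the finite-temperature helicity modulus obeys the theta-function law of Luttinger liquid theory. The superfluid density has an asymptotic expansion in $t/U$ to all orders. We calculate the first order at all fillings and the second order below unit filling. The proof uses a convergent fermionic multiscale expansion, whose marginal couplings we control by comparing neighboring Fermi points.

## I. Introduction

A superfluid resists a twist of its phase. On a lattice the size of this resistance, the superfluid density, is not fixed by symmetry. Here we study it in the 1D Bose-Hubbard model,

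$$H=-t\sum_x\big(e^{i\Phi/L}a^\dagger_{x+1}a_x+\text{h.c.}\big)+\frac U2\sum_x n_x(n_x-1),\tag{1}$$

with $N$ particles on a ring of $L$ sites threaded by a flux $\Phi$. We prove that at strong coupling the superfluid density has a positive thermodynamic limit at every non-integer filling $n$. We then compute this limit in powers of $t/U$, with a controlled remainder.

The model is not integrable, and most results on its superfluid density are numerical [1,2]. Kiely and Mueller [1] mapped it across the phase diagram using matrix product states of finite bond dimension. Their closed-form expression is the hard-core value $\sin(\pi n)/\pi$. Cazalilla [3] found the first correction for $n<1$ by expanding on a finite ring and then letting $L\to\infty$. Neither approach bounds the error in the limit. The level spacing is of order $1/L$, so an expansion at fixed $L$ cannot by itself exclude a small gap or a loss of stiffness at larger scales.

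Rigorous control has been achieved for weakly interacting fermions [4] and dimers [5]. Those theorems do not cover Eq. (1), where occupations are unbounded and the effective interaction is retarded and many-body. We know of no earlier proof of our result.

We borrow the standard machinery of fermionic renormalization [6], and the use of Fermi points at nonzero frequency [5]. The central difficulty in one dimension is to keep the marginal couplings small on all scales. Earlier proofs use the exact solution of the Luttinger model [7] or Ward identities [8]. We instead use the fact that expansions about neighboring Fermi points compute the same finite-volume partition functions.

Section II recalls the predictions of Luttinger liquid theory, and Sec. III defines the superfluid density. Section IV describes the method and Sec. V gives the results. We summarize in Sec. VI. The appendices prove the three lemmas of Sec. IV.

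## II. Luttinger liquid theory

In Haldane's description [9], the low-lying energies depend on the flux and the particle number through

$$\frac{\Upsilon_0}{2L}(\Phi+2\pi l)^2+\frac{(N-N_0)^2}{2\kappa L},\qquad l\in\mathbb Z .\tag{2}$$

Here $\Upsilon_0$ is the zero-temperature helicity modulus and $\kappa$ is the compressibility. As in Ref. [1], the Luttinger parameter is $K=1/(\pi\sqrt{\kappa\Upsilon_0})$, the reciprocal of the one in Ref. [3]. A thermal sum over $l$ gives the helicity modulus at temperature $T$ [10]:

$$\Upsilon(L,T)=-\frac{LT}{4}\,\frac{\vartheta_3''(0,e^{-LT/2\Upsilon_0})}{\vartheta_3(0,e^{-LT/2\Upsilon_0})},\qquad \vartheta_3(z,q)=\sum_l q^{l^2}e^{2ilz}.\tag{3}$$

Our proof assumes neither equation.

## III. Defining superfluid density

Let $E(N,\Phi)$ be the ground state energy of Eq. (1), and let $F(\Phi)$ be the canonical free energy. Then $\Upsilon(L,T)=LF''(0)=LT\langle W^2\rangle$, where $W$ is the winding number of the world lines. The limits $T\to0$ and $L\to\infty$ do not commute. Following Ref. [1], we take $T=0$ first:

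$$\Upsilon_0=\lim_{L\to\infty}\frac{2L\,[E(N,\Phi)-E(N,0)]}{\Phi^2},\qquad \rho_s=\frac{\Upsilon_0}{2t}.\tag{4}$$

We will show that this limit exists and does not depend on $\Phi$.

## IV. Methods

Set $t=1$. Write $n=m+\delta$ with integer $m\ge0$, and put $m'=m+1$. We keep $\delta$ in a compact subinterval of $(0,1)$. The parameters introduced below are fixed in the order

$$\tau,\ M,\ R,\ \varepsilon,\ \ell_0,\ A,\ \varepsilon_1,\ j_0,\ \|V\|.$$

Constants $C,c$ may depend on parameters already fixed, but never on the scale or the system size.

### A. Grassmann representation

Up to terms affine in $N$, the on-site energy is $Uv(n_x)$, where $v(n)=\frac12(n-m)(n-m-1)$. We replace the flux by weights $e^{\pm\theta}$ on right and left hops, and add $-\mu(N-mL)$.

Choose a small time step $\tau$. Let $\Lambda$ be the torus with sides $L_1=L$ and $L_2=1/(\tau T)$, and let $L_*$ be its shorter side. Put $h=(\theta,\tau\mu)$ and $Lh=(L_1h_1,L_2h_2)$.

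For $w\in\mathbb Z^2$, let $Z_w\ge0$ be the weight at $h=0$ of the world lines with $W=w_1$ and $N=mL+w_2$. Define

$$\Xi(h)=\sum_w(-1)^{w_1w_2}Z_w\,e^{w\cdot Lh}.\tag{5}$$

At $U=\infty$ this describes free fermions with inverse propagator

$$D_h(k)=1-e^{-ik_2-\xi(k_1)},\qquad \xi(k_1)=-\tau\,[2m'\cos(k_1+i\theta)+\mu].$$

For real $p$ near $(\pi\delta,0)$, the equations $\mu=-2m'\cosh\theta\cos p_1$ and $p_2=-2\tau m'\sinh\theta\sin p_1$ define a real field $h^0(p)$. At this field the only zeros of $D_h$ are the Fermi points $\pm p$. We put $\rho=(-p_2,p_1)/\pi$.

For an even Grassmann action $X$ with antisymmetric kernels $X_r$, define

$$\|X\|_{R,\ell}=\sum_{r\ge2}R^r\ell^{2-r/2}\sup_{x_1}\sum_{x_2,\dots,x_r}|X_r(x_1,\dots,x_r)|\,e^{\sqrt{d/\ell}} .\tag{6}$$

Here $d$ is the diameter of the $r$ points, and the $x_i$ include field labels.

An *interaction* $V$ consists of a translation-invariant action $V_h$ on $\mathbb Z^2$ and an action $V_h^\Lambda$ on each torus. These are analytic in $h$ in a fixed complex neighborhood of the fields $h^0(p)$. They are also gauge covariant: an imaginary shift of $h$ acts as a plane-wave gauge transformation, required on the torus only when it is single valued. The norm $\|V\|$ is the supremum over $h$ and $\Lambda$ of

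$$\|V_h\|_{R_0,1}+e^{\sqrt{L_*}}\,\|V_h^\Lambda-\mathcal PV_h\|_{R_0,1}.$$

Here $\mathcal P$ denotes periodization, constant terms are included per site, and $R_0^2$ is a large multiple of $\log(1/\tau)$.

**Lemma 1.** *For small $\tau$ and large $U$ there is an interaction $V(U)$ such that, with antiperiodic fields,*

$$\Xi(h)=\int d\bar\psi\,d\psi\;e^{-\bar\psi D_h\psi-V_h^\Lambda}.\tag{7}$$

*In norm, $V(U)$ has an asymptotic expansion to all orders in $1/U$, with $V(\infty)=0$.*

For a general complex interaction we define $\Xi$ by Eq. (7). Gauge covariance makes it periodic in $\operatorname{Im}Lh$, so Eq. (5) then defines the $Z_w$ as entire functions of $V$.

### B. Multiscale integration

Let $\chi(k)$ equal 1 for $|k|\le\frac12$ and 0 for $|k|\ge1$. We take it in Gevrey class $3/2$, so its Fourier transform decays as $e^{-c|x|^{2/3}}$. Put $\ell_j=\ell_0M^j$ and $\chi_j(k)=\chi(\ell_jk)$, with integers $\ell_0,M$. Let $S_j$ multiply each field by $\chi_j(k/2)$. This has no effect on fields supported where $\chi_j\ne0$.

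Fix $p$. Write $D=D_{h^0(p)}$ and $D_\sigma(k)=D(\sigma p+k)$ for $\sigma=\pm$. We treat $V_h+\bar\psi(D_h-D)\psi$ as the perturbation and first integrate out the covariance $[1-\sum_\sigma\chi_0(k-\sigma p)]/D$. We then substitute $\psi_x=\sum_\sigma e^{i\sigma p\cdot x}\psi_{\sigma,x}$ and apply $S_0$. This leaves an action $X_0$ for two fields with covariances $\chi_0/D_\sigma$.

Given $X_j$, let $\hat X_\sigma(k)$ be the coefficient of $\bar\psi_\sigma\psi_\sigma$, and define

$$\nu_\sigma=\ell_j\hat X_\sigma(0),\qquad \zeta_\sigma=\frac{\partial_2\hat X_\sigma(0)}{\partial_2D_\sigma(0)},\qquad u_\sigma=\partial_1\hat X_\sigma(0)-\zeta_\sigma\partial_1D_\sigma(0).$$

Let $\lambda$ be the coefficient of $\bar\psi_+\psi_+\bar\psi_-\psi_-$ at zero momenta. The marginal couplings are $u=(u_+,u_-,\lambda)$. The *local part* of $X_j$ is

$$S_j\Big[\sum_\sigma\bar\psi_\sigma(\nu_\sigma/\ell_j+u_\sigma\sin k_1)\psi_\sigma+\lambda\sum_x(\bar\psi_+\psi_+\bar\psi_-\psi_-)_x\Big],$$

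and $Y_j$ denotes the rest.

To obtain $X_{j+1}$, we move $S_j(\zeta_\sigma\bar\psi_\sigma D_\sigma\psi_\sigma)$ into the Gaussian measure, which produces the factor $\prod_{\sigma,k}(1+\zeta_\sigma\chi_j)$. We integrate out the shell

$$\hat g_\sigma=\frac1{D_\sigma}\Big[\frac{\chi_j}{1+\zeta_\sigma\chi_j}-\frac{\chi_{j+1}}{1+\zeta_\sigma}\Big],$$

divide $\bar\psi_\sigma$ by $1+\zeta_\sigma$, and apply $S_{j+1}$. The remaining covariance is $\chi_{j+1}/D_\sigma$. Constant terms are set aside, and $X_j$ is measured in $\|\cdot\|_{R,\ell_j}$.

**Lemma 2.** *For small $V$ and each $p$ there are a field $h(p)$, continuous in $V$, and a sequence $X_j(p)$ on $\mathbb Z^2$ with these properties.*

*(a) $X_j$ is the action constructed above at $h=h(p)$, provided $\|X_i\|\le\varepsilon$ for $i<j$.*

*(b) $\|X_j\|\le CM^{j/2}\|V\|$ and $\|X_j\|\le C(|u_j|+\|Y_j\|)$.*

*(c) If $\|X_i\|\le\varepsilon'\le\varepsilon$ for $i\le j$, then $\|X_{j+1}\|\le C\varepsilon'$ and $\|Y_{j+1}\|\le C(\|V\|+\varepsilon'^2)$.*

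*(d) Let $|p-p'|\le\Delta$ and $\ell_j\le C/\Delta$. The values of $h$, and those of $\|X_j\|$, at $p$ and $p'$ differ by $O(\Delta^{1/9})$. If also $\ell_j\ge\Delta^{-1/2}$, then $\|X_j(p)-X_j(p')\|=O(\Delta^{1/9})$.*

### C. Finite tori

Call $p$ *admissible* for $\Lambda$ if $w(p)=(L_2\rho_1,L_1\rho_2)$ lies in $\mathbb Z^2$. With a normalization $\mathcal C(p)$ specified in Appendix C, put

$$z_{\mathbf q}(p)=\frac{Z_{w(p)+\mathbf q}\,e^{\mathbf q\cdot Lh(p)}}{\mathcal C(p)},\qquad \mathcal Z(p,\Phi)=\sum_{\mathbf q\in\mathbb Z^2}(-1)^{q_1q_2}z_{\mathbf q}\,e^{i\mathbf q\cdot\Phi}.\tag{8}$$

In $\mathcal Z$ the twist $\Phi$ has two components. Let $A$ be a large integer, choose $j$ with $A\le L_*/\ell_j<AM$, and put $\alpha=1/10$.

**Lemma 3.** *Let $\varepsilon'$ be small given $A$. Suppose that $\|V\|\le\varepsilon'$, and that $\|X_i\|\le\varepsilon'$ for $i\le j$ at the admissible points considered.*

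*(a) For aspect ratios in a compact set, $\mathcal Z$ is bounded and $|\mathcal Z(p,0)|$ is bounded below. If $|p-p'|\le C/L_*$, then*

$$|\mathcal Z(p,\Phi)-\mathcal Z(p',\Phi')|\le C\,(L_*^{-1}+|\Phi-\Phi'|)^\alpha .$$

*(b) On the square torus of side $A\ell_j$, define for coordinate unit vectors $\mathbf e,\mathbf f$*

$$G^{(j)}_{\mathbf{fe}}=\log\frac{z_0\,z_{\mathbf f-\mathbf e}}{z_{\mathbf f}\,z_{-\mathbf e}} .$$

*The $z$'s appearing here are close to their nonzero values at $V=0$, and*

$$G^{(j)}=G^0(p)+\mathcal L_pu_j+O(A^Ce^{-c\sqrt A}\varepsilon')+O_A(\|Y_j\|+\varepsilon'^2+\ell_j^{-1}).\tag{9}$$

*The matrix $G^0$ is real and smooth in $p$, with positive diagonal. The linear map $\mathcal L_p$ is injective and independent of $A$ and $j$.*

*(c) If $\|X_i\|\le\varepsilon'$ for all $i$, there is a number $P(p)$ such that, for all $L_2\ge L_1$,*

$$\log\big[e^{w(p)\cdot Lh(p)}\,\mathcal C\,\mathcal Z(p,0)\big]=L_1L_2\,[P(p)+O(L_1^{-2})].$$

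*If both components of $w(p)$ are even, the argument of the logarithm is $\Xi(h(p))$.*

### D. Control of the marginal couplings

By Eq. (9), $G^{(j)}$ measures the marginal couplings. We now show that it is also a difference quotient of the single function $h(p)$. A difference quotient is an average of finer ones, and this prevents the couplings from drifting.

**Proposition 4.** *For $V$ in a small ball, $\|X_j(p)\|\le\varepsilon_1$ for all $j$. The matrices $G^{(j)}$ converge uniformly to a continuous matrix $G(p)=\partial h/\partial\rho$. The functions $G$, $h$ and $P$ are analytic in $V$.*

*Proof.* Fix $p$. Let $\Lambda_i$ be the square torus of side $s_i=A\ell_i$, and let $p_i$ be an admissible point nearest to $p$. By Lemma 2(b), the bound holds up to any fixed $j_0$ if $V$ is small.

Assume the bound up to some $j\ge j_0$, throughout the ball, and let $j_0\le i\le j$. By Lemma 2(c,d), the sequences at all points within $O(1/s_i)$ of $p$ are $O(\varepsilon_1)$ up to step $i+1$. Lemma 3 therefore applies to them on $\Lambda_i$ and $\Lambda_{i+1}$.

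Take two such points $p',p''$ with $w(p'')=w(p')+\mathbf e$ on $\Lambda_i$. The ratio $Z_{w(p')+\mathbf f}/Z_{w(p')}$ can be computed from Eq. (8) at either point. Equating the two expressions gives the exact identity

$$e^{s_i\,\mathbf f\cdot[h(p'')-h(p')]}=\frac{z_0(p')\,z_{\mathbf f-\mathbf e}(p'')}{z_{\mathbf f}(p')\,z_{-\mathbf e}(p'')}.$$

Lemma 3(a) lets us replace $p''$ by $p'$ on the right, so

$$s_i\,\mathbf f\cdot[h(p'')-h(p')]=G^{(i)}_{\mathbf{fe}}(p')+O(s_i^{-\alpha}).\tag{10}$$

No multiple of $2\pi i$ appears, because none appears at $V=0$ and both sides are continuous in $V$.

Equation (10) also holds on $\Lambda_{i+1}$, and one step on $\Lambda_i$ consists of $M$ steps on $\Lambda_{i+1}$. Adding these steps and using Lemma 3(a) again gives

$$G^{(i+1)}(p_{i+1})-G^{(i)}(p_i)=O(s_i^{-\alpha}).\tag{11}$$

Sum over $j_0\le i\le j$, and use Eq. (9) at both ends. With Lemma 2(b–d) this gives

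$$|u_{j+1}(p)|\le CA^Ce^{-c\sqrt A}\varepsilon_1+C_A\big(\varepsilon_1^2+s_{j_0}^{-\alpha}+M^{j_0/2}\|V\|\big).$$

Choose $A$ large, then $\varepsilon_1$ small, then $j_0$ large, and then the ball small. Lemma 2(b,c) now gives $\|X_{j+1}\|\le\varepsilon_1$, closing the induction.

Equation (11) gives uniform convergence, and Lemma 3(a) makes the limit continuous. Since $h$ is continuous and the grids of admissible points are nested and dense, Eq. (10) gives $\partial h/\partial\rho=G$.

Finally, $G^{(j)}$ is the logarithm of a ratio of nonvanishing $Z_w$'s, and $\mathbf f\cdot h=-\lim_j s_j^{-1}\log(Z_{w+\mathbf f}/Z_w)$. Thus $G$ and $h$ are uniform limits of analytic functions of $V$. By Lemma 3(c), so is $P$. ∎

## V. Results

Restore $t$, and write $g_r=\sin(r\pi\delta)/(r\pi)$.

**Theorem.** *Let $I$ be a compact set of positive non-integer fillings. There is a $U_0$ such that for $U/t\ge U_0$ there are positive continuous functions $\Upsilon_0(n)$ and $\kappa(n)$ on $I$ with the following properties as $L\to\infty$ and $N/L\to n\in I$.*

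*(i) If $LT$ tends to a positive finite limit, then $\Upsilon(L,T)$ converges to the right side of Eq. (3).*

*(ii) For $|\Phi|\le\pi$,*

$$L[E(N,\Phi)-E(N,0)]\to\tfrac12\Upsilon_0\Phi^2,$$

$$L[E(N+1,0)+E(N-1,0)-2E(N,0)]\to1/\kappa .$$

*(iii) $\rho_s$ and $\kappa$ have asymptotic expansions to all orders in $t/U$, uniformly on $I$. In particular,*

$$\rho_s=m'g_1\Big\{1+\frac{4t}{U}\big[2m'g_1-(2m'\delta-m)\cos\pi\delta\big]\Big\}+O(t^2/U^2),\tag{12}$$

$$K=1-\frac tU\Big(7m'+\frac1{m'}\Big)g_1+O(t^2/U^2).\tag{13}$$

*For $n<1$, with $y=g_1-n\cos\pi n$,*

$$\rho_s=\frac{\sin\pi n}{\pi}\Big[1+8y\,\frac tU+24\,(2y^2-n^2\sin^2\pi n)\frac{t^2}{U^2}\Big]+O(t^3/U^3).\tag{14}$$

To prove the theorem we apply Proposition 4 to $V(U)$ and define, at $p=(\pi\delta,0)$,

$$\Upsilon_0=1/(\tau G_{11}),\qquad \kappa=\tau/G_{22}.$$

These are real because $Z_w\ge0$. They are positive because $G=G^0+O(1/U)$.

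### A. Finite temperature

Take $w=w(p)=(0,N-mL)$. For fixed $\mathbf e\in\mathbb Z^2$, let $w(p')=w+\mathbf e$. By Eq. (8),

$$z_{\mathbf q-\mathbf e}(p')=c_{\mathbf e}\,z_{\mathbf q}(p)\,e^{\mathbf q\cdot[Lh(p')-Lh(p)]},$$

with $c_{\mathbf e}$ independent of $\mathbf q$. By Proposition 4 the exponent tends to $\mathbf q\cdot\tilde G\mathbf e$, where

$$\tilde G_{11}=LT/\Upsilon_0,\qquad \tilde G_{22}=1/(\kappa LT),$$

and the off-diagonal entries are those of $G$.

By Lemma 3(a), along a subsequence $\mathcal Z$ converges uniformly to a nonzero function, the same one at $p$ and $p'$. Its coefficients satisfy $z_{\mathbf q-\mathbf e}=c_{\mathbf e}z_{\mathbf q}e^{\mathbf q\cdot\tilde G\mathbf e}$ for all $\mathbf e$. If one coefficient vanished, all would, so none does. Eliminating $c_{\mathbf e}$ gives a limit that is independent of the subsequence:

$$\frac{Z_{w+\mathbf q}Z_{w-\mathbf q}}{Z_w^2}\to e^{-\mathbf q\cdot\tilde G\mathbf q}.\tag{15}$$

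Reflection symmetry and positivity turn this into

$$Z_{w+(W,0)}/Z_w\to e^{-LTW^2/2\Upsilon_0}.\tag{16}$$

We also need a bound on the tails. Reflection symmetry and the bounds on $z_{(\pm1,0)}$ show that $\operatorname{Re}L_1h_1(p)$ is bounded. For $\mathbf e=(r,0)$ with large fixed $r$, we therefore have $\operatorname{Re}L_1h_1(p')\ge1$. The $z_{\mathbf q}(p')$ are uniformly bounded, and $|z_{-\mathbf e}(p')|$ is bounded below. Hence the left side of Eq. (16) is at most $Ce^{-|W|}$, and we may sum over $W$. This proves (i) when $1/T$ is a multiple of $\tau$.

All estimates are uniform for $\tau$ in an interval $[\tau_0/2,\tau_0]$, so any large $1/T$ can be written as such a multiple. The limit $\Upsilon_0$ does not depend on $\tau$, as (ii) will show.

### B. Zero temperature

Let $Z_b(\Phi)$ be the canonical partition function at $1/T=b\beta_1$, where $b$ is a positive integer and $\beta_1=\tau\lceil L/\tau\rceil$. Lemma 3(c) and Sec. V A give $Z_1(0)^2/Z_2(0)\le C$. With $E_0=E(N,0)$, we also have $Z_2(0)\le e^{-\beta_1E_0}Z_1(0)$. Therefore

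$$1\le Z_b(0)\,e^{b\beta_1E_0}\le C\qquad\text{for all }b\ge1.\tag{17}$$

Put $x=\beta_1[E(N,\Phi)-E_0]$. Since $Z_1(\Phi)\le Z_1(0)$, Eq. (17) gives

$$C^{-1}e^{-bx}\le Z_b(\Phi)/Z_b(0)\le Ce^{-(b-1)x}.$$

By Eq. (16) and Poisson summation, the middle term converges to

$$\sum_l e^{-b\Upsilon_0(\Phi+2\pi l)^2/2}\Big/\sum_l e^{-b\Upsilon_0(2\pi l)^2/2}.$$

Letting $L\to\infty$ and then $b\to\infty$ gives $x\to\Upsilon_0\Phi^2/2$.

For the second limit in (ii), use Eq. (15) with $\mathbf q=(0,1)$, together with Eqs. (16) and (17) at $N$ and $N\pm1$. Again let $b\to\infty$.

### C. Strong-coupling series

Lemma 1 and analyticity in $V$ give expansions of $G$, $h$ and $P$ to all orders. It remains to identify their coefficients.

Take rational $\rho$ and tori with even $w(p)$. By Cauchy's estimate in $V$, the error bound in Lemma 3(c) holds for each coefficient separately. At fixed $L_1$ and $U=\infty$, the transfer matrix has a simple dominant eigenvalue. As $L_2\to\infty$, the coefficients therefore become those of Rayleigh-Schrödinger theory on the ring. Letting $L_1\to\infty$ gives, order by order,

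$$P=-\tau\,\mathcal E(m+\rho_2,h_1)+h_2\rho_2,$$

where $\mathcal E(n,\theta)$ is the limit of the ring series for the energy per site.

On square tori, $\log Z_w=L^2(P-\rho\cdot h)+O(1)$ and $\log(Z_{w+\mathbf f}/Z_w)=-L\,\mathbf f\cdot h+O(1)$. The gradient of $P-\rho\cdot h$ is thus $-h$, which gives $\rho_1=-\tau\partial_\theta\mathcal E$ and $h_2=\tau\partial_n\mathcal E$. Differentiate once more at $\rho_1=0$, where $\theta=0$. With $\theta=i\varphi$, we obtain

$$\Upsilon_0=\partial_\varphi^2\mathcal E,\qquad 1/\kappa=\partial_n^2\mathcal E .\tag{18}$$

This justifies the exchange of limits in Ref. [3].

*First order.* Eliminating the states with $v\neq0$ leaves hard-core bosons with hopping $m't$. In units of $-t^2/U$, a bond holding zero, one or two of them has energy $2mm'$, $m(m+2)/2$ or $2m'(m+2)$. In the same units they hop over an empty site with amplitude $mm'$, and over an occupied site with amplitude $m'(m+2)$. Up to terms affine in $\delta$, Wick's theorem gives

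$$\mathcal E=-2m'tg_1\cos\varphi-\frac{t^2}U\Big\{(3m'^2+1)(\delta^2-g_1^2)+2m'\big[2m'(g_1^2-\delta g_2)+mg_2\big]\cos2\varphi\Big\}+O(U^{-2}).$$

Equation (18) then yields Eqs. (12) and (13). For $m=0$ they agree with Ref. [3].

*Second order for $m=0$.* We use the approximate Bethe function of Ref. [11]. With $g=2t/U$ and $x_1\le\dots\le x_N$, it is the following sum over permutations:

$$\Psi=\sum_{\varpi}\operatorname{sgn}\varpi\prod_{i<j}\big[1+ig(\sin k_{\varpi j}-\sin k_{\varpi i})\big]\,e^{i\sum_jk_{\varpi j}x_j}.$$

It satisfies the two-body contact condition. It therefore solves the Schrödinger equation, with energy $-2t\sum_j\cos k_j$, except on configurations with three or more particles on a site.

On those configurations $\Psi=O(g^3)$ by antisymmetry, and on their neighbors $\Psi=O(g)$. The residual is thus $O(g)$, while the true ground state is $O(g^2)$ there. Pairing the two shows that, at fixed $L$, the energies differ by $O(g^3)$.

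The boundary condition gives

$$k_j=k_j^0-\frac2L\sum_l\arctan[g(\sin k_j-\sin k_l)],$$

where the $k_j^0$ fill $[\varphi-\pi n,\varphi+\pi n]$ uniformly. Write $\langle\cdot\rangle$ for the average over this interval, and put $f=\sin k^0-\langle\sin k^0\rangle$. Iterating twice gives

$$\mathcal E=-2tn\langle\cos k^0\rangle-\frac{8t^2}{U}n^2\langle f^2\rangle+\frac{48t^3}{U^2}n^3\langle f^2\cos k^0\rangle+O(U^{-3}).$$

The ring coefficients are analytic in $\varphi$, so this extends from small real to imaginary twists. The last average is

$$n\langle f^2\cos k^0\rangle=\frac{\sin^3\pi n\,\cos^3\varphi+3(y/n)^2\sin\pi n\,\sin^2\varphi\cos\varphi}{3\pi}.$$

Equation (18) now gives Eq. (14), which completes the proof. ∎

As a check, consider the coefficients near unit filling. They give $\rho_s/(1-n)\to1+8t/U+48t^2/U^2$ from below and $\rho_s/(n-1)\to2+8t/U$ from above. These equal the curvatures at $k=0$, divided by $2t$, of the hole and particle bands of the Mott insulator computed in Ref. [12].

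## VI. Summary

At strong coupling and any non-integer filling, the Bose-Hubbard ring has the flux and particle-number dependence predicted by Luttinger liquid theory. Its superfluid density is positive and is given by Eqs. (12) and (14). These expressions carry error bounds that hold at infinite length, and no numerical computation enters the proof.

The theorem does not cover intermediate coupling or the tip of the Mott lobe. We have not estimated $U_0$, and our bounds are not uniform as $n$ approaches an integer. The series is shown to be asymptotic, not convergent. We define $K$ through the stiffness and compressibility, and we do not prove that it governs the decay of the single-particle density matrix.

## Appendix A: Proof of Lemma 1

Write $n_x-m=2k_x+s_x$ with $s_x\in\{0,1\}$. We treat $k_x$ as a label and $s_x$ as a fermion occupation. (A different exact fermionization appears in Ref. [13].) If $m$ is odd, we add the state $n_x=-1$ and set the transfer operator to zero on it.

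A hop changes $s$ on both sites, so the Jordan-Wigner transformation maps it to a local even operator. With antiperiodic fermions, a hop across the boundary acquires the sign $(-1)^{w_2}$. This accounts for the sign in Eq. (5).

Expand $e^{-\tau H}=\sum_BF_B$, where $F_B$ collects the Duhamel terms that use exactly the bonds in $B$. It factorizes over connected components and isolated sites. Consider one component, with site set $J$. Put

$$\mathsf D=\sum_{x\in J}\operatorname{dist}(n_x,\{m,m+1\}),\qquad y=\sqrt\tau .$$

Throughout this appendix $|\theta|\le1$, $|\mu|\le3m'$, and $C$ is independent of $\tau$.

*Size.* Multiply the hopping on each bond by a complex variable of modulus at most $1/\tau$. Conjugate the evolution by $e^{g\mathsf D}$, with $g$ increasing linearly in time from $\log y$ to $-\log y$.

Hops with all initial and final occupations in $\{m,m+1\}$ are unchanged and bounded by $C$. By Cauchy-Schwarz, the other hops on a bond contribute at most $1+Cy^{-4}[v(n_x)+v(n_{x+1})]$ to the quadratic form of the generator. The chemical potential and $\dot g\mathsf D$ contribute at most $C|J|+C|\log y|\sum v$.

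For $U\tau\ge Cy^{-4}$ the repulsion dominates, and Gronwall's inequality gives $\|y^{-\mathsf D}e^{-\tau H}y^{-\mathsf D}\|\le C^{|J|}$. Cauchy's estimate in the bond variables then gives, in the occupation basis,

$$|\langle\eta'|F_B|\eta\rangle|\le C^{|J|}\tau^{|B|}y^{\mathsf D(\eta)+\mathsf D(\eta')}=:a .$$

*Expansion.* The hopping and chemical potential terms in $\tau H$ are bounded relative to $C(|J|+\sum v)$. For $U\tau\ge C|J|$, the resolvent expansion separates the eigenvalues that emerge from $\sum v=0$. Their contribution is analytic in $1/U$ for $|U\tau|\ge C|J|$ and is bounded there by $C^{|J|}$. The rest is $O(C^{|J|}e^{-U\tau/4})$.

Hence, for every $r$, each matrix element is a polynomial in $1/U$ plus $O(\Gamma U^{-2r})$, with $\Gamma=C^{|J|}$. The implied constant depends only on $r$ and $\tau$. For $U\tau<C|J|$ the same statement follows from the bound $a$.

For $1/U\le c\,(a/\Gamma)^{1/2r}$ this polynomial is $O(a)$, so its $k$th coefficient is $O(a(\Gamma/a)^{k/2r})$. It follows that the first $r$ coefficients, and $U^r$ times the remainder after them, are $O(\sqrt{a\Gamma})$.

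*Cluster expansion.* Replace each factor in $\operatorname{Tr}(e^{-\tau H})^{L_2}$ by its coherent-state kernel in the fermion modes. At each point of $\Lambda$, extract the factor $\exp(e^{\tau\mu}\bar\psi\psi)$ of an isolated site with zero label.

Link two points if they are joined by a bond of $B$ or by a time step with nonzero label. Summing over labels gives a gas of disjoint connected polymers with even Grassmann activities. In the $\ell^1$ norm with weight $R_0$ per field, a polymer with $l$ links has activity at most $(CR_0^8\sqrt\tau)^l$. Its expansion coefficients and remainders obey the same bound, up to a polynomial in $l$.

We use the Kotecký-Preiss theorem [14] in the following form. Suppose the activities of the polymers $\gamma$ through any point, weighted by $e^{2|\gamma|}$, sum to at most 1. Then the series for the logarithm converges absolutely, even when each cluster is weighted by the exponential of its total size. The theorem applies term by term here, since even elements form a commutative Banach algebra.

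Its hypothesis holds for small $\tau$, because $R_0^2=O(\log(1/\tau))$. The resulting action is analytic in the activities and inherits their expansion.

At $U=\infty$ each time layer is a free-fermion evolution, so the action is $\bar\psi D_h\psi$. We let $V$ be the difference from this. Charge conservation in each polymer gives gauge covariance. Only clusters of size at least $L_*/2$ distinguish the torus from $\mathbb Z^2$. ∎

## Appendix B: Proof of Lemma 2

### 1. One integration

We use the tree formula and Gram bound [6]. The connected Gaussian expectation of $n$ even monomials is a sum over spanning trees. Each tree contributes one covariance per line, times an average of determinants of the remaining contractions. A determinant of size $k$ is bounded by $(\int|\hat g|)^k$, where the integral uses normalized measure on the Brillouin zone.

Suppose that

$$\int|\hat g|\le b^2/\ell,\qquad \sum_x|g(x)|e^{\sqrt{|x|/\ell}}\le B\ell,\qquad R\ge16b .$$

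Assign weight $R/4$ to external legs, $b$ to determinant legs and $R/2$ to tree legs. The weight in Eq. (6) is submultiplicative along a tree. Cayley's formula then bounds the $n$th-order term of $X'=-\log(\mu_g*e^{-X})$ by $\|X\|(CB\|X\|/R^2)^{n-1}$.

For small $X$, the map is therefore analytic in $X$ and $g$, and

$$\|X'-X\|_{R/4,\ell}\le C\big(b/R+B\|X\|_{R,\ell}/R^2\big)\|X\|_{R,\ell}.\tag{B1}$$

The constant term is $O(\|X\|\ell^{-2})$ per site. For the shells, $b$ is independent of $M$, while $B$ depends on it. For the first integration we take $\ell=1$ and $b^2=O(\log(1/\tau))$, which fixes $R_0$.

### 2. Power counting

Write the step as $X_{j+1}=\mathcal TX_j+\mathcal N(X_j)$, where

$$\mathcal TX=S_{j+1}\Big(X-\sum_\sigma S_j\,\zeta_\sigma\bar\psi_\sigma D_\sigma\psi_\sigma\Big).$$

Split $X=X^\circ+X^\times$, where $X^\circ$ conserves the two species separately and is translation invariant. Let $\|\cdot\|^+$ denote the norm (6) with $R$ and the exponent both doubled.

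Since $S_{j+1}S_j=S_{j+1}$, the map $\mathcal T$ sends $(\nu,u)$ to $(M\nu,u)$. On the rest, $\|\mathcal TY\|^+\le CM^{-1}\|Y\|$, with $C$ independent of $M$ and $R$. There are four cases.

- A kernel of degree $r\ge6$ gains $C^rM^{2-r/2}$ from the change of scale.
- A quartic term vanishes when its fields are moved to one point, either because $\lambda=0$ or by the Pauli principle. Taylor expansion of the smoothing kernels gains $1/M$.
- A quadratic term in $Y^\circ$, after the subtraction, has vanishing value and gradient at $k=0$. Taylor expansion gains $M^{-2}$, against a scaling factor $M$.
- A quadratic term in $Y^\times$ transfers momentum $2p$ and is annihilated by $S_{j+1}$.

The powers of $d/\ell_j$ produced by the Taylor expansions are absorbed by the exponential weight.

By Eq. (B1), $\mathcal N$ is analytic with values in the $+$ norm. Its Lipschitz constant $\eta$ on the ball of radius $\varepsilon$ is as small as we wish if $R$ is large and then $\varepsilon$ is small.

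Two structural facts will be used. First, $\mathcal N$ preserves the condition $X^\times=0$. Second, its derivative at zero maps local parts to local parts, since contracting the local quartic term gives a $\nu$ term.

### 3. Choice of $h(p)$

At $V=0$, the derivative of $\nu_\sigma$ in $X_0$ with respect to $h$ is $i\ell_0\nabla D(\sigma p)$. These two vectors are linearly independent, and the other components of $X_0$ have derivatives of order one. For large $\ell_0$ and small $V$, the actions $X_0$ with $h$ near $h^0(p)$ therefore form a graph $(u,Y)=\Gamma(\nu)$, with $\Gamma(0)=O(\|V\|)$. We extend $\Gamma$ to all $\nu$ with Lipschitz constant at most 1.

Let $\Pi$ be the radial retraction onto the ball of radius $\varepsilon$. For $j\ge j_1$, consider

$$X_{j+1}=\mathcal TX_j+\mathcal N(\Pi X_j)+f_j,\qquad (u,Y)_{j_1}=\Gamma(\nu_{j_1})+f .\tag{B2}$$

As in the Lyapunov-Perron method, we solve for $\nu$ backward,

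$$\nu_j=-\sum_{i\ge j}M^{j-i-1}\,[\mathcal N(\Pi X_i)+f_i]_\nu ,$$

and for $(u,Y)$ forward. For $M^{1/4}\le\gamma\le M^{1/2}$, this is a contraction with constant $C\eta$ in the norm $\sup_j\gamma^{j_1-j}\|X_j\|$. The solution is unique in this class, and solutions with different sources obey

$$\sup_j\gamma^{j_1-j}\|X_j-X_j'\|\le C\big(\|f-f'\|+\sup_j\gamma^{j_1-j}\|f_j-f_j'\|\big).\tag{B3}$$

Let $X_j(p)$ be the solution with $j_1=0$ and no sources. Its $\nu_0$ is $O(\|V\|)$ and determines $h(p)$. This proves (a).

Comparison with the zero sequence proves (b). For its second inequality, start at $j_1=j$ with constant $\Gamma$.

The second structural fact gives $\|Y_{i+1}\|\le\frac12\|Y_i\|+C\|X_i\|^2$ inside the ball, which proves (c). The first fact and the boundedness of $\mathcal N\circ\Pi$ give, without any assumption on the sequence,

$$\|X_j^\times\|\le CM^{-j/2},\qquad \|X_j\|^+\le C(1+j).\tag{B4}$$

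### 4. Neighboring Fermi points

Write $X_j'=X_j(p')$. Let $\mathcal U$ multiply the fields by the phases $e^{\pm i\sigma(p'-p)\cdot x}$ that refer them to $p$. It preserves the norm and commutes with $\Pi$.

The sequence $\mathcal UX_j'$ obeys the recursion for $p$, except that cutoffs, covariances and localization points are shifted by $O(\Delta)$ in momentum. On scale $\ell_j$ this is a relative change $O(\ell_j\Delta)$. So the sequence solves Eq. (B2) with $f=O(\Delta)$ and $\|f_j\|\le C(1+j)\min(1,\ell_j\Delta)$. Equation (B3) with $\gamma=M^{1/2}$ gives

$$\|X_j-\mathcal UX'_j\|\le C(\ell_j\Delta)^{1/2}\log(1/\Delta).$$

This proves the statement about $h$, and the one about norms for $\ell_j\le\Delta^{-1/2}$.

Now take $\ell_{j_1}\asymp\Delta^{-1/2}$. On species-conserving kernels of degree $r$, $\mathcal U$ is a phase of size at most $Crd\,\Delta$. Using the $+$ norm in Eq. (B4), we find that $X^\circ_{j_1}-X'^{\circ}_{j_1}=O(\Delta^{1/4}\log(1/\Delta))$.

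For $j\ge j_1$ we compare $X_j^\circ$ and $X'^{\circ}_j$ without $\mathcal U$. The cutoffs now coincide, and $D_\sigma$ changes by a relative amount $O(\Delta)$. By Eq. (B4), both sequences solve Eq. (B2) with constant $\Gamma$ and sources $O(\ell_j^{-1/2}+(1+j)\Delta)$. Equation (B3) with $\gamma=M^{1/4}$ bounds their difference by

$$C\Delta^{1/4}\log(1/\Delta)\,(\ell_j/\ell_{j_1})^{1/4}\le C\Delta^{1/9}\qquad(\ell_j\le C/\Delta).$$

Both $X^\times$ parts are $O(\Delta^{1/4})$ on these scales. This proves (d). ∎

## Appendix C: Proof of Lemma 3

### 1. The free integral

In Eq. (5), add $i[\Phi+\pi(w_2,w_1)]$ to $Lh(p)$, where $w=w(p)$. Up to a factor independent of $\Phi$, this shows that $e^{iw\cdot\Phi}\mathcal Z$ is the Grassmann integral in which both $\psi_\sigma$ have momenta $k_i\in(2\pi\mathbb Z+\pi-\Phi_i)/L_i$.

At $V=0$, the product over frequencies gives

$$\prod_{k_1}\big(1+e^{i\Phi_2-L_2[\xi(k_1)+ip_2]}\big).$$

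Extract the exponential from the $w_2$ modes between $-p_1$ and $p_1$, and sum their exponents by the Euler-Maclaurin formula. The remaining factors approach 1 geometrically on either side of each Fermi point. As for dimers [15], Jacobi's triple product then gives, after normalization,

$$\mathcal Z^0=\Theta_+\Theta_-+O(L_*^{-1}),\qquad \Theta_\sigma=\sum_le^{-\pi s_\sigma N_\sigma^2+il\Phi_2}.\tag{C1}$$

Here $N_\sigma=l-\sigma\Phi_1/2\pi$, and $s_\sigma=\sigma\xi'(\sigma p_1)L_2/L_1$ has positive real part.

If the weight $e^{-\pi\sum s_\sigma N_\sigma^2}$ is replaced by any Gaussian $\mathcal F(N_+,N_-)$, the coefficients in Eq. (8) are

$$z_{\mathbf q}=\int dy\;e^{2\pi iq_1y}\,\mathcal F(q_2/2+y,\;q_2/2-y).$$

For $\mathcal F=\exp(-ay^2-byq_2-cq_2^2)$ this gives

$$G_{11}=2\pi^2/a,\qquad G_{12}=G_{21}=i\pi b/a,\qquad G_{22}=2c-b^2/2a.\tag{C2}$$

The map from the quadratic form to $G$ is thus locally invertible, and affine terms in $\log\mathcal F$ do not affect $G$. At $V=0$, Eq. (C2) defines $G^0$, which is real because $s_-=s_+^*$.

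### 2. Comparison with the infinite lattice

Perform the steps of Sec. IV B on the torus, using the $\zeta_\sigma$ of the infinite lattice. Call the resulting actions $X_i^\Lambda$.

If the input of a step is a periodization, every vertex and tree line in the tree formula lifts to $\mathbb Z^2$. The only difference from the infinite lattice is then that the determinant contains the periodized covariance.

Lifted configurations of diameter above $L_*/4$ are suppressed by $e^{-c\sqrt{L_*/\ell_i}}$, using half of the exponential weight. For the others, each entry of the determinant changes by $O(\ell_i^{-1}e^{-c\sqrt{L_*/\ell_i}})$. Interpolating linearly and applying the Gram bound to the cofactors gives the same suppression. The number of cofactors is absorbed by doubling $b$.

Each step is Lipschitz, so the errors $d_i=\|X_i^\Lambda-\mathcal PX_i\|$ satisfy $d_{i+1}\le Cd_i+C\varepsilon'e^{-c\sqrt{L_*/\ell_i}}$. For large $A$ this gives

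$$d_i\le C\varepsilon'e^{-c\sqrt{L_*/\ell_i}},\qquad i\le j.\tag{C3}$$

The constant terms differ from their infinite-lattice values by this amount times $L_1L_2/\ell_i^2$. By Poisson summation, so does $\sum_k\log(1+\zeta_\sigma\chi_i)$. We absorb the infinite-lattice values and the free normalization into $\mathcal C$. Then

$$\mathcal Z=e^{\mathcal R}\,\mathcal Z^0\int d\mu_{\chi_j/D}\;e^{-X_j^\Lambda},\tag{C4}$$

where $\mathcal R$ is the sum of these differences.

### 3. The last integral

For bounded aspect ratio, the integral in Eq. (C4) involves $O(A^2)$ modes. It is a polynomial in the Fourier coefficients of $X_j^\Lambda$, and it is affine in each $1/(L_*D_\sigma(k))$.

For each $\sigma$, at most one $L_*D_\sigma(k)$ can be near zero, and the product defining $\mathcal Z^0$ contains a factor that vanishes with it. Hence $\mathcal Z$ is bounded and is Lipschitz in the data of the last integral. By the Gram bound, a kernel of norm $\epsilon$ contributes $O(A^2\epsilon)$ at first order.

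At $\Phi=0$, every momentum has modulus at least $\pi/L_*$ in the short direction. Equation (B1) then applies to the last integral, with $B$ depending on $A$ but not on the long side. Its logarithm is $O(L_1L_2/L_*^2)$. This gives the lower bound in (a). It also gives (c), with $P$ equal to the free value plus the convergent sum of infinite-lattice constants.

For the continuity bound, put $\omega=L_*^{-1}+|\Phi-\Phi'|$. We may assume $\omega$ is small. Choose $i$ with $\ell_i\asymp L_*\omega^{\epsilon}$ for a small fixed $\epsilon$.

Up to step $i$, the finite-size errors are smaller than any power of $\omega$. At step $i$ the two periodized actions differ by $O(\omega^{1/9})$. This follows from Lemma 2(d) and the $+$ norm, after a gauge transformation that identifies the twists. The later $\zeta_\sigma$ and covariances differ by no more.

The remaining steps multiply this difference by $C^{j-i}$, and constant terms carry an extra factor $O(\omega^{-2\epsilon})$. For small $\epsilon$ the total is $O(\omega^{1/10})$. This proves (a).

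### 4. The linear term

Expand Eq. (C4) to first order in $X_j^\Lambda$. The second-order remainder, $Y_j$, $\mathcal R$ and Eq. (C3) give the errors in Eq. (9). It remains to evaluate the local part.

Add to $\xi$ a small smooth function supported near $\sigma p_1$, equal there to a multiple of $1/L_2$ or of $k_1-\sigma p_1$. The derivation of Eq. (C1) is uniform for complex multiples, so it can be differentiated. The two choices insert $N_\sigma$ and $\pi\sigma N_\sigma^2$ under the sum, up to additive constants and a common sign.

The same derivatives of $\prod_kD(k)$ give $\sum_k\chi_j/(L_2D_\sigma)$ and $\sum_k\chi_j\sin k_1/D_\sigma$. The discrepancy is a sum of a function that is smooth on the scale $1/\ell_j$. By Poisson summation it is independent of $\Phi$, up to $O(A^Ce^{-c\sqrt A})$. The quartic term is the product of the expectations for the two species, and is obtained from the mixed derivative.

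To first order, and within the errors in Eq. (9), the local part therefore changes the Gaussian exponent by

$$-\pi(u_+N_+^2-u_-N_-^2)-\lambda N_+N_-+\text{affine terms}.$$

The map from $u$ to this quadratic form is invertible. Composing it with the derivative of Eq. (C2) gives $\mathcal L_p$ and proves (b). ∎
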